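\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage,tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Sbar}{\overline{\Sigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\title{Tropicalizing Admissible Covers through their Galois Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalieri, Markwig and Ranganathan
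that the tropicalization of admissible covers factors through the Berkovich
skeleton by a surjective face morphism. After passing to the Galois closure,
the deformation space of a cover is the fixed locus of a finite group in the
deformation space of a curve. The theorem then comes down to Maschke's theorem
and one formula for edge lengths. We do not use the Harris--Mumford local
rings, their normalization, or the monodromy of boundary strata. The
compatibility with the source and branch maps and the tropical formula for
Hurwitz numbers follow from the same calculations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the comparison, due to Cavalieri, Markwig
and Ranganathan~\cite{CMR}, between the skeleton of the space of admissible
covers and the moduli space of tropical admissible covers. A cover $D\to C$
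comes with a third curve, its Galois closure $P$. The smoothing parameters of
the nodes of $C$ and $D$ need not be coordinates on the moduli space, but those
of $P$ are. We run the whole comparison on $P$.

\subsection{Results}

We work over $\CC$, with the trivial valuation. Fix genera $g,h$ and partitions
$\vec\mu=(\mu^1,\dots,\mu^r)$ of $d$. Let $\cH=\cH_{g\to h,d}(\vec\mu)$ be the
stack of connected degree $d$ covers of a smooth genus $h$ curve by a genus $g$
curve, with profiles $\vec\mu$ over $r$ marked points and simple branching over
$s$ more. All $n$ preimages of these $m=r+s$ points are marked, and $2h-2+m>0$.
Let $\Hbar$ be the compactification by twisted admissible covers, and
$\bm p\colon\Hbar^{an}\to\Sbar$ the retraction onto its skeleton, whose finite
part is $\Sigma$. The tropical moduli space and its extension are
$\cH^{trop}\subset\Hbar^{trop}$. Definitions are in Sections~\ref{sec:comb}
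and~\ref{sec:covers}.

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1]{CMR}}]\label{thm:main}
There is a commutative diagram
\[
\begin{tikzcd}
\cH^{an}\arrow{rr}{trop}\arrow{dr}[swap]{\bm p} & & \cH^{trop}\\
& \Sigma\arrow{ur}[swap]{trop_\Sigma} &
\end{tikzcd}
\]
in which $trop_\Sigma$ is a surjective face morphism: it takes each cone of
$\Sigma$ isomorphically, with its integral structure, onto a cone of
$\cH^{trop}$. It has a unique continuous extension $\Sbar\to\Hbar^{trop}$, and
$trop=trop_\Sigma\circ\bm p$ holds on all of $\Hbar^{an}$.
\end{theorem}

We also recover the three theorems that accompany it in~\cite{CMR}. The first
two concern the Hurwitz number $h_{g\to h,d}(\vec\mu)$.

\begin{theorem}[{\cite[Theorem 2]{CMR}}]\label{thm:degree}
Let $\sigma_\Gamma$ be a top dimensional cone of $\cM^{trop}_{h,m}$. For a
combinatorial type $\Theta$ over $\Gamma$, let $\omega(\Theta)$ be its weight
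and $d_\Theta(br^{trop})$ the lattice index of $\sigma_\Theta\to\sigma_\Gamma$.
Then
\[
h_{g\to h,d}(\vec\mu)=\sum_{\Theta\text{ over }\Gamma}
\omega(\Theta)\,d_\Theta(br^{trop}).
\]
\end{theorem}

\begin{theorem}[Bertrand--Brugall\'e--Mikhalkin~\cite{BBM}]\label{thm:bbm}
We have $h_{g\to h,d}(\vec\mu)=h^{trop}_{g\to h,d}(\vec\mu)$.
\end{theorem}

The third concerns the maps $br\colon\Hbar\to\Mbar_{h,m}$ and
$src\colon\Hbar\to\Mbar_{g,n}$, which record the target and the source.

\begin{theorem}[{\cite[Theorem 4]{CMR}}]\label{thm:taut}
For $\varphi=br$ and $\varphi=src$ we have
$trop\circ\varphi^{an}=\varphi^{trop}\circ trop$. The map induced by $\varphi$
on skeleta is $\varphi^{trop}\circ trop_\Sigma$.
\end{theorem}

The original proof of Theorem~\ref{thm:main} has two main steps. We replace the
first and remove the second.
\begin{enumerate}[(A)]
\item In~\cite{CMR}, coordinates on $\Hbar$ come from the deformation theory of
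admissible covers~\cite{HM,Moch}. This gives singular rings, which are then
normalized branch by branch. We need only the deformation theory of stable
curves. The deformations of a cover form a linear subspace of the deformations
of $P$, so there is nothing to normalize (Proposition~\ref{prop:coord}).
\item In~\cite{CMR}, the skeleton is decomposed into open cones modulo the
monodromy of the strata, a map is assembled from the pieces, and this map is
compared with $trop$. We use instead that $trop$ is already defined on $\Sbar$,
which is a subset of $\Hbar^{an}$. Formula~\eqref{eq:key} holds on a whole
closed cone, and gives the factorization, continuity and the face property at
once. This also avoids a delicate point, since the monodromy groups can be
smaller than stated in~\cite{CMR} (Example~\ref{ex:fold}).
\end{enumerate}
Surjectivity comes from gluing $P$ out of its components. Counting the gluings
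gives the weight $\omega(\Theta)$, so Theorem~\ref{thm:degree} needs no degree
computation on non-archimedean polyhedral domains.

For Theorem~\ref{thm:main} we quote the description of $\Hbar$ as a proper
Deligne--Mumford stack, the construction of the skeleton, and three standard
facts on nodal curves. All are stated below. We do not assume that $\Hbar$ is
smooth, or that its boundary has normal crossings; both come out of the proof.

\subsection{Context and motivation}

Admissible covers are due to Harris and Mumford~\cite{HM}, and in general to
Mochizuki~\cite{Moch}. Abramovich, Corti and Vistoli~\cite{ACV} described the
normalization of their moduli stack by means of $S_d$-covers, and this is the
stack tropicalized in~\cite{CMR}. On the tropical side, Hurwitz numbers were
introduced in~\cite{CJM,BBM} and admissible covers of graphs in~\cite{Cap}. The
model for the comparison is the theorem of Abramovich, Caporaso and
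Payne~\cite{ACP} on $\Mbar_{g,n}$, which rests on work of Thuillier~\cite{Thu}.
Like~\cite{ACP} and~\cite{CMR}, we compare $trop$ with $\bm p$ by evaluating
valuations on smoothing parameters.

Our ingredients are known, and the contribution is the shorter route through
them. The study of Galois covers through equivariant deformations is classical;
see~\cite{Eke}, \cite{BR} and~\cite[Chapter XVI]{ACG}. In particular,
Proposition~\ref{prop:coord} is not new. We prove it in full so that the work is
not left in a citation. Galois covers and closures serve a similar purpose in
the intersection theory of~\cite{SvZ,Lian}, and $G$-covers with $G$ abelian are
tropicalized in~\cite{LUZ}. Lemma~\ref{lem:glue} is a Galois form of the
cut-and-paste count in~\cite{BBM}.

Recently Glynn~\cite{Gl1,Gl2} has classified the strata of $\Hbar$ and so
described the skeleton itself. This is finer information than
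Theorem~\ref{thm:main}, and we do not recover it. His description uses augmented
Teichm\"uller space together with the analysis in~\cite[Section 4]{CMR}.

\section{Combinatorial constructions}\label{sec:comb}

\subsection{Nodal curves and dual graphs}

Graphs are made of half-edges, and have genus weights on the vertices and
numbered legs. By an edge we always mean a bounded edge. We use the following
facts about nodal curves; see~\cite{DM} and~\cite[Chapters X and XI]{ACG}. In
the first two, the curve is defined over a strictly henselian local ring $A$.

\begin{enumerate}[(N1)]
\item Each node of the closed fiber has an \'etale local equation $u_1u_2=t$
with $t\in A$. The \emph{smoothing parameter} $t$ is unique up to a unit.
\item Let $f\colon A\to R$ be a homomorphism, not necessarily local, to another
strictly henselian local ring. The dual graph of the closed fiber over $R$ is
obtained from that over $A$ by the weighted contraction of the edges for which
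$f(t)$ is a unit. The other edges have smoothing parameters $f(t)$.
\item A stable pointed curve over $\CC$ has no infinitesimal automorphisms. Its
deformations are pro-represented by a power series ring $(\Lambda,\fm)$, in
which the smoothing parameters $t_q$ of the nodes $q$ are part of a system of
coordinates. The line spanned by $t_q$ in $\fm/\fm^2$ is canonically the tensor
product of the cotangent lines to the two branches at $q$.
\end{enumerate}
The contraction in (N2) is given by specialization of nodes and components. To
see it, normalize the family over $A/f^{-1}(\fm_R)$ along the nodes that
persist. The result has smooth generic fiber, and the connected components of
its fibers and their arithmetic genera are constant.

\subsection{Cones and cone complexes}

All our cones are orthants $\sigma=\RR_{\ge0}^k$ equipped with a lattice, and
$\overline\sigma=[0,\infty]^k$. A \emph{generalized cone complex} is the colimit
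of a finite diagram of cones in which every arrow is an isomorphism onto a face.
Its \emph{cones} are the cones of the diagram and their faces. The colimit of
the $\overline\sigma$ is the \emph{extended} complex, a compact Hausdorff space
in which the original complex is dense~\cite[Section 2]{ACP}. A map of complexes
is a \emph{face morphism} if on each cone it is induced by a lattice preserving
isomorphism onto a cone of the target.

\section{Classical and tropical admissible covers}\label{sec:covers}

\subsection{Classical covers and their moduli}\label{sec:classical}

Let $G=S_d$, and let $G'=S_{d-1}$ be the stabilizer of a letter. In~\cite{CMR},
$\Hbar$ is the stack of balanced twisted stable maps to $BG$ with the given
discrete data and with the preimages of the markings numbered. Such a map is a
principal $G$-bundle on a twisted curve. Its total space $P$ is an ordinary
projective nodal curve, and the twisted curve is
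$[P/G]$~\cite[Section 2.2]{ACV}.

Thus an object of $\Hbar$ is a family of nodal curves $P$, possibly
disconnected, with a right $G$-action and an invariant divisor $B$ in the smooth
locus, \'etale over the base. On each geometric fiber we require that:
\begin{enumerate}[(i)]
\item the action is free away from $B$ and the nodes;
\item the action is \emph{balanced}: the stabilizer of a node preserves the two
branches and acts on their tangent lines by inverse characters;
\item $C=P/G$, marked by $B/G$, is stable of genus $h$, and $D=P/G'$ is
connected of genus $g$.
\end{enumerate}
The points of $B/G$ and $B/G'$ are numbered, and $D\to C$ has the prescribed
ramification at them. The stack $\Hbar$ is proper and Deligne--Mumford, and $br$
is quasi-finite~\cite[Section 2]{ACV}. \'Etale locally at a node of $P$, the
family and the action of the stabilizer have the form
\begin{equation}\label{eq:node}
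u_1u_2=t,\qquad (u_1,u_2)\mapsto(\zeta u_1,\zeta^{-1}u_2),\qquad \zeta^L=1,
\end{equation}
where $L$ is the order of the stabilizer~\cite[Section 2.1]{ACV}. The log
canonical bundles of $(P,B)$ and $(D,B/G')$ are pulled back from $C$, so the
connected components of these pointed curves are stable.

For a node $e'$ of $D$, let $d_{e'}$ be the ramification index of $D\to C$ on
either branch. The stabilizer of a node of $P$ over a node $e$ of $C$ is
generated by the local monodromy of $D\to C$. This permutation has one cycle of
length $d_{e'}$ for each $e'$ over $e$, so its order is
\[
L_e=\operatorname{lcm}\{d_{e'}:e'\mapsto e\}.
\]

\subsection{Tropical covers and their moduli}

A \emph{combinatorial type} $\Theta$ is a map $\Gamma'\to\Gamma$ of stable
graphs of genera $g$ and $h$ that contracts no edges, together with positive
integer expansion factors $d_{e'}$ on the edges and legs of $\Gamma'$. It must be
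harmonic of degree $d$, satisfy the Riemann--Hurwitz formula at each vertex, and
have the prescribed behavior on legs. The dual graphs of $D$ and $C$ give each
geometric point of $\Hbar$ a type. Types \emph{over} a fixed $\Gamma$ are taken
up to isomorphisms that are the identity on $\Gamma$, and $\Aut_0(\Theta)$ is the
group of such automorphisms.

Let $v'$ be a vertex over $v$, and fix a smooth curve of the genus of $v$, marked
by the half-edges and legs at $v$. A \emph{local cover} at $v'$ is a connected
cover of this curve, unramified away from the markings, whose points over the
markings are labeled by the half-edges and legs at $v'$ and ramified according
to their expansion factors. The \emph{local Hurwitz number} $H(v')$ counts local
covers. Here and below, objects are counted with weight $1/|\Aut|$. The
\emph{weight} of $\Theta$ is
\[
\omega(\Theta)=\frac{1}{|\Aut_0(\Theta)|}\prod_{v'}H(v')\prod_{e}M_e,
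\qquad M_e=\frac{1}{L_e}\prod_{e'\mapsto e}d_{e'}.
\]

Let $E$ be the set of edges of $\Gamma$. A point $\ell$ of
$\sigma_\Theta=\RR_{\ge0}^E$ gives $e$ the length $\ell_e$, and an edge $e'$ over
$e$ the length $\ell_e/d_{e'}$. The lattice of $\sigma_\Theta$ is defined by
asking all these lengths to be integers, so it is $\prod_e L_e\ZZ$. Hence
\begin{equation}\label{eq:dilation}
d_\Theta(br^{trop})=\prod_{e}L_e,
\end{equation}
as in~\cite[Section 5.4]{CMR}.

The space $\cH^{trop}$ is the colimit of the cones $\sigma_\Theta$ with all
$H(v')\ne0$, along isomorphisms and contractions of types. Contracting $e$ means
contracting all the edges over it as well. This preserves the nonvanishing
condition, because covers of surfaces can be glued along boundary circles. We
write $j_\Theta\colon\overline\sigma_\Theta\to\Hbar^{trop}$ for the natural map.

\subsection{Skeleta}\label{sec:skeleta}

We recall the construction of~\cite[Section 3]{Thu}
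and~\cite[Sections 5 and 6]{ACP} for a smooth proper Deligne--Mumford stack
$\mathcal X$ with a normal crossings boundary. Let $\cO_x$ be the strictly
henselian local ring at a $\CC$-point $x$. Choose a regular system of parameters
$t_1,\dots,t_k,w_1,\dots,w_l$ in which the boundary is $t_1\cdots t_k=0$.

A \emph{valued point} of $\cO_x$ is a $\CC$-homomorphism $f\colon\cO_x\to R$, not
necessarily local, to the valuation ring of a complete algebraically closed
valued extension of $\CC$. It defines a point $[f]$ of the analytification
$\mathcal X^{an}$ of the coarse space. By properness, every point of
$\mathcal X^{an}$ arises in this way from some $x$.

Let $\sigma_x=\RR_{\ge0}^k$, with lattice $\ZZ^k$. For $a\in\overline\sigma_x$,
the monomial valuation
\[
\sum c_{IJ}\,t^Iw^J\longmapsto\min\{\langle I,a\rangle:c_{IJ}\ne0\}
\]
defines a valued point $f_a$ with $\val f_a(t_i)=a_i$. Put $\iota_x(a)=[f_a]$.
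The \emph{skeleton} $\Sbar\subset\mathcal X^{an}$ is the union of the images of
the maps $\iota_x$. These maps present it as the extension of a generalized cone
complex $\Sigma$ whose cones are the $\sigma_x$. The retraction is
\begin{equation}\label{eq:retraction}
\bm p[f]=[f_a],\qquad\text{where } a_i=\val f(t_i).
\end{equation}
In particular, $\bm p^{-1}(\Sigma)$ is the analytification of the complement of
the boundary.

\section{Tropicalization of the moduli space}

\subsection{The tropicalization map}

A point of $\Hbar^{an}$ is represented by an object of $\Hbar$ over a valuation
ring $R$ as above, uniquely up to extension of $R$. Its image under $trop$ is the
type of the closed fiber, with each edge given the valuation of its smoothing
parameter as length.

\subsection{Deformation spaces as fixed loci}

Fix a $\CC$-point $x$ of $\Hbar$, with curves $P\to D\to C$, and consider the
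universal family over $\cO_x$. The nodes of $P$ over a node $e$ of $C$ form one
$G$-orbit, so they have a common smoothing parameter $t_e\in\cO_x$.

\begin{proposition}\label{prop:coord}
\leavevmode
\begin{enumerate}[(a)]
\item The node $e$ of $C$ has smoothing parameter $t_e^{L_e}$, and a node $e'$ of
$D$ over it has smoothing parameter $t_e^{L_e/d_{e'}}$.
\item The ring $\cO_x$ is regular, and the $t_e$ are part of a regular system of
parameters.
\end{enumerate}
Hence $\Hbar$ is smooth, and its boundary is the normal crossings divisor
$\prod_e t_e=0$ near $x$.
\end{proposition}

\begin{proof}
(a) The quotient of~\eqref{eq:node} by the subgroup of order $k$ has coordinates
$u_1^k$ and $u_2^k$, whose product is $t^k$. For $C$ we have $k=L_e$. For $D$ we
have $k=L_e/d_{e'}$, since ramification indices multiply in $P\to D\to C$.

(b) Let $(\Lambda,\fm)$ be the deformation ring of $(P,B)$, given by (N3) applied
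to each connected component. The group $G$ acts on $\Lambda$. An element
$\gamma\in G$ fixes a deformation of $(P,B)$ exactly when it extends to an
automorphism of that deformation. Such extensions are unique, so on a
deformation fixed by all of $G$ they form an action. Conditions (i)--(iii)
concern only the closed fiber, and the numberings extend uniquely. The
deformations of $x$ are therefore the $G$-fixed deformations of $(P,B)$:
\[
\widehat\cO_x=\Lambda/(\gamma z-z:\gamma\in G,\ z\in\Lambda).
\]
Put $V=\fm/\fm^2$. Averaging gives an equivariant section of $\fm\to V$, and so
an isomorphism $\Lambda\cong\CC[[V]]$ under which $G$ acts linearly. Thus
$\widehat\cO_x\cong\CC[[V_G]]$, where $V_G$ is the space of coinvariants. This
ring is regular.

By (N3), the $t_q$ span independent lines in $V$, which $G$ permutes as it
permutes the nodes $q$. Let $W$ be their sum. The stabilizer of $q$ acts
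trivially on the line of $t_q$, by (N3) and the balancing condition. Hence $W_G$
has a basis consisting of one $t_q$ from each orbit. By Maschke's theorem $W$ is
a direct summand of $V$, so $W_G\to V_G$ is injective. The $t_e$ are thus
linearly independent in the cotangent space $V_G$ of $\cO_x$.
\end{proof}

\subsection{Gluing Galois closures}

Let $C$ be a stable curve with dual graph $\Gamma$ and normalization
$\widetilde C$, and let $\Theta=[\Gamma'\to\Gamma]$ be a type over $\Gamma$.
Suppose we are given a local cover at each vertex of $\Gamma'$. Their disjoint
union is a degree $d$ cover $\widetilde D\to\widetilde C$. Its Galois closure
$\widetilde P\to\widetilde C$ is the smooth $G$-cover whose general fiber is the
set of bijections from $\{1,\dots,d\}$ to the fiber of $\widetilde D$. We have
$\widetilde D=\widetilde P/G'$.

\begin{lemma}\label{lem:glue}
There are exactly $\prod_eM_e$ ways to glue $\widetilde P$ into a point of
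$\Hbar$ over $C$ so that $\widetilde D$ is glued as $\Gamma'$ prescribes. In
particular, every type with all $H(v')\ne0$ is the type of a point of $\Hbar$.
\end{lemma}

\begin{proof}
We treat the nodes independently. Let $b_1,b_2\in\widetilde C$ be the branches of
$e$. Let $F_i$ be a fiber of $\widetilde D$ near $b_i$, and $\tau_i$ its
counterclockwise monodromy. The cycles of $\tau_i$ are labeled by the edges $e'$
over $e$ and have lengths $d_{e'}$. A point of $\widetilde P$ over $b_i$ is a
class $[\phi]$ of bijections $\phi\colon\{1,\dots,d\}\to F_i$ modulo $\tau_i$. Its
stabilizer is generated by $\phi^{-1}\tau_i\phi$, which rotates the tangent line
by $2\pi/L_e$.

As $G$ is transitive on the points over $b_1$, an equivariant gluing is
determined by one pair $[\phi_1]\sim[\phi_2]$. A pair defines a balanced gluing
exactly when the two generators are inverse to each other, that is, when
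$\beta=\phi_2\phi_1^{-1}$ satisfies
\[
\beta\tau_1=\tau_2^{-1}\beta .
\]
The gluing is then $[\phi]\sim[\beta\phi]$, and it determines $\beta$ up to the
$L_e$ powers of $\tau_2$. It glues $\widetilde D$ as prescribed exactly when
$\beta$ preserves the labels of the cycles. Such a $\beta$ is specified by the
image of one element of each cycle, so there are $\prod_{e'\mapsto e}d_{e'}$ of
them. They give $M_e$ gluings.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $x$ be a $\CC$-point of $\Hbar$ of type $\Theta$, and let $E$ be the set of
nodes of its target. By Proposition~\ref{prop:coord}(b),
Section~\ref{sec:skeleta} applies with the boundary coordinates $t_e$. Thus
$\sigma_x=\RR_{\ge0}^E$, with lattice $\ZZ^E$, and
\[
\lambda_x\colon\sigma_x\to\sigma_\Theta,\qquad (a_e)\mapsto(L_ea_e),
\]
is an isomorphism of cones with integral structure. It extends to the extended
cones.

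Let $f$ be any valued point of $\cO_x$, and put $a_e=\val f(t_e)$. Apply (N2) to
$P$, $D$ and $C$. The surviving nodes of $P$ keep their stabilizers, so the
surviving edges keep their expansion factors. By
Proposition~\ref{prop:coord}(a), $trop[f]$ is therefore obtained from $\Theta$ by
contracting the edges with $a_e=0$, and giving each other edge $e$ the length
$L_ea_e$ and each edge $e'$ over it the length $L_ea_e/d_{e'}$. That is,
\begin{equation}\label{eq:key}
trop[f]=j_\Theta(\lambda_x(a)).
\end{equation}

Define $trop_\Sigma$ to be the restriction of $trop$ to $\Sbar$. The right side
of~\eqref{eq:key} is the same for $f$ and for $f_a$. By~\eqref{eq:retraction},
this gives $trop=trop_\Sigma\circ\bm p$ on $\Hbar^{an}$. For $f=f_a$, the formula
reads
\[
trop_\Sigma\circ\iota_x=j_\Theta\circ\lambda_x
\qquad\text{on }\overline\sigma_x .
\]
So $trop_\Sigma$ is continuous, and it restricts to a face morphism
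$\Sigma\to\cH^{trop}$. By Lemma~\ref{lem:glue}, every cone $\sigma_\Theta$ of
$\cH^{trop}$ comes from some $x$, so both $\Sigma\to\cH^{trop}$ and
$\Sbar\to\Hbar^{trop}$ are surjective. The extension is unique because $\Sigma$
is dense in $\Sbar$ and $\Hbar^{trop}$ is Hausdorff. \qed

\subsection{Cones and their images}

A face morphism is an isomorphism on cones, but it need not be injective on
their images in the colimit. The next example, which is not used elsewhere,
shows that Theorem~\ref{thm:main} cannot be strengthened in this direction.

\begin{example}\label{ex:fold}
Take two copies of the cover $y^5=z(z-1)^2$ of the $z$-line. Glue them over $z=0$
and over $z=1$, and mark the points over $z=\infty$. Lemma~\ref{lem:glue} gives a
point $x$ of $\Hbar_{5\to1,5}((5),(5))$, which is a zero dimensional stratum. Its
type $\Theta$ has an automorphism exchanging the two edges, so $\sigma_\Theta$ is
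folded in $\cH^{trop}$.

An automorphism of $x$ fixes the marked points, so on each component it commutes
with the deck transformation $y\mapsto\zeta y$, where $\zeta=e^{2\pi i/5}$. This
transformation acts on the tangent lines over $0$ and $1$ by $\zeta$ and
$\zeta^3$. Hence no automorphism of $x$ exchanges the nodes, and the interior of
$\sigma_x$ embeds in $\Sigma$ by~\cite[Proposition 6.2.6]{ACP}. Its image is thus
not the quotient by $\Aut(\Theta)$ that appears in~\cite[Section 4.2.3]{CMR}.
\end{example}

\section{The tautological maps}

\subsection{The branch and source maps}

The maps $br^{trop}$ and $src^{trop}$ send a tropical cover to its target and to
its source.

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
The target and source of $trop[f]$ are the dual graphs of the stable curves $C$
and $D$, metrized by the valuations of their own smoothing parameters. These are
the tropicalizations of $br^{an}[f]$ and $src^{an}[f]$, which proves the first
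claim. By~\cite[Theorem 1.2.1]{ACP}, the skeleton of a moduli space of stable
curves is the tropical moduli space, and the retraction is $trop$. The map
induced on skeleta is therefore
$trop\circ\varphi^{an}|_{\Sbar}=\varphi^{trop}\circ trop_\Sigma$.
\end{proof}

\subsection{The degree of the branch map}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Fix a curve $C$ with dual graph $\Gamma$. It is a zero dimensional stratum of
$\Mbar_{h,m}$, so the smoothing parameters $\xi_e$ of its nodes are coordinates
on a small complex analytic chart $U$ around it. Let $x$ run over the points of
$\Hbar$ over $C$, up to isomorphisms that are the identity on $C$, and let
$\Aut_0(x)$ be the group of such automorphisms.

Since $br$ is proper and quasi-finite, the pullback of $\Hbar$ to $U$ is a
disjoint union of quotients $[U_x/\Aut_0(x)]$, with $U_x$ a chart around $x$. The
locus where all $t_e$ vanish lies in the finite fiber over $C$. So by
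Proposition~\ref{prop:coord} the $t_e$ are a full set of coordinates on $U_x$,
and after rescaling them by units the map $U_x\to U$ is $\xi_e=t_e^{L_e}$.
Counting the covers of a general curve in $U$ gives
\begin{equation}\label{eq:count}
h_{g\to h,d}(\vec\mu)=\sum_x\frac{\prod_eL_e}{|\Aut_0(x)|}.
\end{equation}

Now fix $\Theta$ over $\Gamma$, and count the pairs consisting of a point $x$ and
an isomorphism over $\Gamma$ of its type with $\Theta$. Over a smooth curve,
taking the Galois closure is an equivalence between degree $d$ covers and
$G$-covers. Normalizing $P$ therefore identifies such a pair with a choice of
local covers together with a gluing as in Lemma~\ref{lem:glue}, compatibly with
isomorphisms. By the orbit--stabilizer formula, the two counts give
\[
|\Aut_0(\Theta)|\sum_{x\text{ of type }\Theta}\frac1{|\Aut_0(x)|}
=\prod_{v'}H(v')\prod_eM_e .
\]
So $\omega(\Theta)$ is the weighted number of points of type $\Theta$ over $C$.
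Grouping the terms of~\eqref{eq:count} by type and using~\eqref{eq:dilation}
proves the theorem.
\end{proof}

\section{Application to the correspondence theorem}

Fix a trivalent tropical curve with underlying graph $\Gamma$ and all vertex
weights zero. With all preimages of the branch points marked, the tropical
Hurwitz number of~\cite{BBM} counts its covers with multiplicity
\[
\frac1{|\Aut_0(\Theta)|}\prod_{v'}H(v')\prod_{e'}d_{e'},
\]
where $e'$ runs over the edges of the source; see~\cite[Section 6.2]{CMR}.

\begin{proof}[Proof of Theorem~\ref{thm:bbm}]
The metric on the target determines the metric on the source, so there is one
cover for each type $\Theta$ over $\Gamma$. Since
$M_eL_e=\prod_{e'\mapsto e}d_{e'}$, its multiplicity is
$\omega(\Theta)\,d_\Theta(br^{trop})$. Now apply Theorem~\ref{thm:degree}.
\end{proof}

\end{document}
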